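\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sVec}{\operatorname{sVec}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
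\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Kitaev chain obstruction and Galois symmetry]{The Kitaev Chain Obstruction of Super-Modular Categories and Their Galois Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group acting on a super-modular category need not act on its minimal modular extensions. The first obstruction is a class in degree two cohomology, known in physics as the Kitaev chain anomaly. Its definition involves the extension and the autoequivalences of the extension. We show that, for pseudo-unitary categories, it is the symmetry fractionalization class of a single simple object of the super-modular category itself, a Galois conjugate of the unit. As a consequence we determine how the obstruction varies among the sixteen extensions, and we decide its vanishing from the $S$-matrix and the duality of the equivariantization.
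\end{abstract}

\maketitle

\section{Introduction}

M\"uger asked in \cite{Mu} whether every unitary premodular category embeds in a modular category of the least possible dimension. Drinfeld found that this fails in general. It does hold for super-modular categories, those whose only non-trivial transparent simple object is a fermion $f$ \cite{JFR}, and then there are exactly sixteen such \emph{minimal modular extensions} \cite{fold,LKW}. An arbitrary braided fusion category with non-Tannakian M\"uger center is the equivariantization $\cB^G$ of a category $\cB$ with M\"uger center $\sVec$. If $\cB^G$ has a minimal modular extension, then the action of $G$ lifts to a minimal modular extension $\cM$ of $\cB$; see \cite{GV} and \cite[Section 4]{JFR}.

The obstructions met in this process were organized into layers by Bulmash and Barkeshli \cite{BB} and by Aasen, Bonderson and Knapp \cite{ABK}, as the anomalies of fermionic topological phases with symmetry. For $\C$-linear actions the first layer is a class $O_2(\cM)$ of degree two, which is cancelled by Kitaev chains in a three-dimensional bulk. Luo and Tian \cite{LT} recently proved the conjecture of \cite{BB} that its coefficient group is always $\Z/2$. Two problems remain with this class. To compute it from the definition, one must construct $\cM$, lift every symmetry to $\cM$, and compose the lifts, although the class ought to be an invariant of $\cB$ and the action. Moreover, it depends a priori on which of the sixteen extensions is used. It is expected in \cite{BB}, where partial results are given, that this dependence is only through the class $\omega_2\in H^2(G,\Z/2)$ of the fermionic symmetry group.

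In this article we solve both problems for all pseudo-unitary $\cB$. Our tool is the Galois symmetry of modular data \cite{dBG,CG,DLN}. Every simple object $X$ fixed by $G$ has a \emph{fractionalization class} $\eta(X)$, the obstruction to making it equivariant. We show that Galois conjugation does not respect these classes, and that the defect is exactly $O_2(\cM)$; see Theorem \ref{th:main}. For the unit object this gives
\begin{equation}\label{eq:intro}
O_2(\cM)=\eta_2\big(\hat\sigma(\unit)\big)\qquad\text{whenever }\sigma(\sqrt2)=-\sqrt2,
\end{equation}
where $\eta_2$ is the refinement of $\eta$ to $\Z/2$ coefficients for self-dual objects. The object $\hat\sigma(\unit)$ lies in $\cB$. It is determined by the $S$-matrix and twists of $\cB$ together with the central charge of $\cM$, so the right side of \eqref{eq:intro} can be evaluated without constructing any extension.

It follows that raising the central charge by $1/2$ multiplies $O_2(\cM)$ by $\omega_2$ (Theorem \ref{th:sixteen}). It also follows that the vanishing of the obstruction can be read from one column of the $S$-matrix of $\cB^G$ (Theorem \ref{th:Smatrix}), and that it vanishes for at least eight of the extensions unless $\sqrt2$ lies in the field generated by the dimensions of $\cB$ (Corollary \ref{cor:field}). The sign $\sigma(\sqrt2)/\sqrt2$ enters through a defect of dimension $\sqrt2$. The same sign, on Ising categories, is used for a different purpose in \cite{LWZ}. We do not treat anti-linear symmetries, or the further obstructions in degrees three and four.

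The paper is organized as follows. Section \ref{sec:prelim} collects the results that we use from the literature. In Section \ref{sec:lifts} we define the obstruction and express it through dimensions of defects. The main theorem is proved in Section \ref{sec:galois}, and Section \ref{sec:computing} contains its consequences and some examples.

\section{Preliminaries}\label{sec:prelim}

All fusion categories are over $\C$, and we refer to \cite{DGNO,EGNO} for their general theory. A fusion category is \emph{pseudo-unitary} if its global and Frobenius--Perron dimensions agree. It then has a unique spherical structure with positive dimensions $d_X$ \cite[Proposition 8.23]{ENO}. Every fusion category below is pseudo-unitary and carries this structure. By uniqueness, tensor equivalences preserve traces.

\subsection{Modular categories and their Galois symmetry}
In a braided fusion category we write $\theta_X$ for the twist of a simple object $X$, and
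\[
s_{X,Y}=\Tr(c_{Y,X}\circ c_{X,Y}),\qquad \chi_X(Y)=\frac{s_{Y,X}}{d_X}.
\]
Each $\chi_X$ is a character of the Grothendieck ring. If the category $\cM$ is modular, these characters are pairwise distinct and $s/\sqrt{\dim\cM}$ is a unitary matrix. The \emph{central charge} $c\in\Q/8\Z$ is defined by $\sum_X d_X^2\theta_X=e^{2\pi i c/8}\sqrt{\dim \cM}$. We put $\zeta_\cM=e^{2\pi i c/24}$, for any representative of $c$.

\begin{proposition}[\cite{dBG,CG}, {\cite[Theorem II]{DLN}}]\label{prop:galois}
Let $\cM$ be a modular category and $\sigma\in\Aut(\C)$. There is a unique permutation $\hat\sigma$ of $\Irr(\cM)$ such that $\chi_{\hat\sigma(X)}=\sigma\circ\chi_X$. It commutes with duality, and
\begin{equation}\label{eq:galois}
\frac{d_{\hat\sigma(X)}^2}{\dim\cM}=\sigma\Big(\frac{d_X^2}{\dim \cM}\Big),\qquad
\frac{\theta_{\hat\sigma(X)}}{\zeta_\cM}=\sigma^2\Big(\frac{\theta_X}{\zeta_\cM}\Big).
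\end{equation}
\end{proposition}

\subsection{Super-modular categories and their minimal extensions}
A braided fusion category $\cB$ is \emph{super-modular} if its M\"uger center is $\sVec$. We denote the fermion by $f$, so that $d_f=1$ and $\theta_{f\otimes X}=-\theta_X$ for $X\in \Irr(\cB)$. A \emph{minimal modular extension} is a modular category $\cM$ with a braided embedding $\cB\subset \cM$ and $\dim\cM=2\dim\cB$. Then $\cB$ and $\langle f\rangle$ are the centralizers of each other in $\cM$. An equivalence of extensions is a braided equivalence that intertwines the embeddings up to monoidal isomorphism.

If $\cM'$ is a minimal modular extension and $\cI$ is an Ising category with fermion $\psi$, then $f\boxtimes\psi$ generates a copy of $\Rep(\Z/2)$ in $\cM'\boxtimes\cI$. The trivial component of the de-equivariantization is again a minimal modular extension of $\cB=\cB\boxtimes\unit$. We denote it by $\cM'\boxtimes_f\cI$.

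\begin{theorem}[\cite{JFR,LKW,fold}]\label{th:fold}
A super-modular category has exactly sixteen minimal modular extensions up to equivalence. If one has central charge $c$, their central charges are the sixteen numbers $c+\nu/2$, $\nu\in\Z/16$. The operation $\cM'\mapsto \cM'\boxtimes_f\cI$ permutes them.
\end{theorem}

The results of \cite{LKW} are stated for unitary categories, but their proofs do not use unitarity; see \cite[Section 3]{JF}. The following fact is standard.

\begin{lemma}\label{lem:characters}
For $X,X'\in\Irr(\cB)$, the characters $\chi_X$ and $\chi_{X'}$ agree on $\cB$ if and only if $X'\cong X$ or $X'\cong f\otimes X$.
\end{lemma}

\begin{proof}
For $Y\in\Irr(\cM)$ we have $s_{Y,f\otimes X}=\chi_Y(f)s_{Y,X}$, where $\chi_Y(f)$ is $1$ for $Y\in\cB$ and $-1$ otherwise. This gives one implication. By unitarity it also gives
\[
\sum_{Y\in\Irr(\cB)}s_{Y,X}\,\overline{s_{Y,X'}}=\tfrac12\dim(\cM)\,(\delta_{X,X'}+\delta_{f\otimes X,X'}),
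\]
and the left side is positive when the two characters agree on $\cB$.
\end{proof}

\subsection{Crossed extensions}\label{sec:crossed}
Let $\cM$ be modular and let $\Gamma$ be a finite group. By a \emph{$\Gamma$-crossed extension} of $\cM$ we mean a faithfully graded braided $\Gamma$-crossed fusion category $\cE=\bigoplus_{\gamma\in\Gamma}\cE_\gamma$ with $\cE_e=\cM$. It has an action $T$ of $\Gamma$ and a crossed braiding
\[
c_{x,y}\colon x\otimes y\to T_\gamma(y)\otimes x,\qquad x\in\cE_\gamma .
\]
We use the following facts from \cite[Section 4]{DGNO} and \cite{ENO2}.
\begin{enumerate}
\item[(E1)] A braided action of $\Gamma$ on $\cM$ comes from a crossed extension if and only if a class in $H^4(\Gamma,\C^*)$ vanishes. This class is natural under pullback of actions.
\item[(E2)] The $\cM$-module category $\cE_\gamma$ is determined by the braided autoequivalence $T_\gamma|_\cM$. In particular, if $T_\gamma|_\cM\cong\id$, then $\cE_\gamma\simeq\cM$, and $\cE_\gamma$ contains an invertible object.
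\item[(E3)] The equivariantization $\cE^\Gamma$ is modular, of dimension $|\Gamma|^2\dim\cM$. The centralizer of $\Rep(\Gamma)$ in it is $\cM^\Gamma$.
\end{enumerate}
The categories $\cE$ and $\cE^\Gamma$ are pseudo-unitary, and the forgetful functor preserves traces.

For $x\in\cE_\gamma$, $X\in\cM$ and an isomorphism $j\colon T_\gamma(X)\to X$, define the \emph{monodromy}
\[
m(x;X,j)=c_{X,x}\circ(j\otimes\id_x)\circ c_{x,X}\in\End(x\otimes X).
\]
It is natural in $x$. Let $(X,u)\in\cM^\Gamma$, and let $Y\in\cE^\Gamma$ have homogeneous components $Y_\gamma$. The double braiding of $Y$ and $(X,u)$ is $\bigoplus_\gamma m(Y_\gamma;X,u_\gamma)$.

Take in particular $Y=\Ind(x)=\bigoplus_{\beta\in\Gamma}T_\beta(x)$ with $x\in\cE_\gamma$. The double braiding preserves each summand $T_\beta(x)\otimes X$, and it is an equivariant morphism. Its block on that summand is therefore conjugate to $T_\beta(m(x;X,u_\gamma))$. Hence
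\begin{equation}\label{eq:induced}
s_{\Ind(x),(X,u)}=|\Gamma|\,\Tr m(x;X,u_\gamma),
\end{equation}
and $\Ind(x)$ centralizes $(X,u)$ if and only if $m(x;X,u_\gamma)=\id$.

\section{Lifting Group Actions}\label{sec:lifts}

From now on $\cB$ is a super-modular category, $\cM$ is a minimal modular extension of it, and $\rho$ is an action of a finite group $G$ on $\cB$ by braided autoequivalences. The action includes monoidal isomorphisms $\mu_{g,h}\colon\rho_g\rho_h\to\rho_{gh}$. We normalize it so that $\rho_e$, $\mu_{e,g}$ and $\mu_{g,e}$ are identities. Cohomology groups are written multiplicatively.

\subsection{Fractionalization classes}
Let $X\in\Irr(\cB)$ be \emph{$G$-fixed}, that is, $\rho_g(X)\cong X$ for all $g$. The pairs $(g,j)$, with $j\colon\rho_g(X)\to X$ an isomorphism, form a group $G_X$ under
\[
(g,j)(h,k)=\big(gh,\ j\circ\rho_g(k)\circ(\mu_{g,h})_X^{-1}\big).
\]
This is a central extension of $G$ by $\C^*$, and its splittings are the equivariant structures on $X$.

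Suppose that $X$ is self-dual, and choose a non-zero $b\colon X\otimes X\to\unit$. The pairs with $b\circ(j\otimes j)=\rho_g(b)$ form a subgroup $G_X^{\pm}$; here and below we suppress the tensor structure of $\rho_g$. This subgroup does not depend on $b$, and it is a central extension of $G$ by $\{\pm1\}$. Its splittings are the equivariant structures $u$ for which $b$ is equivariant, that is, for which $(X,u)$ is self-dual in $\cB^G$.

\begin{definition}
The \emph{fractionalization class} $\eta(X)\in H^2(G,\C^*)$ is the class of $G_X$. For self-dual $X$, we write $\eta_2(X)\in H^2(G,\{\pm1\})$ for the class of $G_X^\pm$. We put $\omega_2=\eta_2(f)$.
\end{definition}

Clearly $\eta_2(\unit)=1$. The tensor product of isomorphisms defines a homomorphism $G_f^\pm\times_GG_X^\pm\to G^\pm_{f\otimes X}$ that multiplies the central signs. Therefore
\begin{equation}\label{eq:fermion}
\eta_2(f\otimes X)=\omega_2\,\eta_2(X).
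\end{equation}

\subsection{The group of lifts}

\begin{definition}
A \emph{lift} of $g\in G$ to $\cM$ is a braided autoequivalence $F$ of $\cM$ together with a monoidal isomorphism $\iota\colon F|_\cB\to\rho_g$. An isomorphism between two lifts of $g$ is a monoidal isomorphism of the functors that is compatible with the maps $\iota$.
\end{definition}

The triples $(g,F,\iota)$ form a categorical group $\cG(\cM)$ under composition. Let $G_\cM$ be its group of isomorphism classes. A fusion category has finitely many tensor autoequivalences up to isomorphism \cite{ENO}, and each of them has finitely many monoidal automorphisms. Hence $G_\cM$ is finite, and so is the automorphism group of the unit of $\cG(\cM)$.

The projection $G_\cM\to G$ is surjective. Indeed, precomposing the embedding $\cB\subset\cM$ with $\rho_g$ gives a minimal modular extension with the same central charge. By Theorem \ref{th:fold} it is equivalent to the original one, and such an equivalence is a lift of $g$.

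The group $G_\cM$ need not act on $\cM$, but a finite cover of it does. This is the familiar device of removing an anomaly by enlarging the group; see for example \cite{WWW}.

\begin{lemma}\label{lem:cover}
Fix a class $\xi$ in $H^2(G,\C^*)$ or in $H^2(G,\{\pm1\})$. There are a finite group $\Gamma$ and a monoidal functor
\[
\Gamma\to\cG(\cM),\qquad \gamma\mapsto(\bar\gamma,T_\gamma,\iota_\gamma),
\]
such that $\Gamma\to G_\cM$ is surjective, the pullback of $\xi$ to $\Gamma$ is trivial, and the action $T$ comes from a $\Gamma$-crossed extension of $\cM$.
\end{lemma}

\begin{proof}
Let $H$ be a finite group, $A$ a torsion $H$-module, and $n\geq2$. Every class in $H^n(H,A)$ becomes trivial on some finite group that surjects onto $H$. To see this, write $H$ as a quotient of a free profinite group $\widehat F$ of finite rank. Then $H^n(\widehat F,A)=0$, and this group is the direct limit of the cohomology groups of the finite quotients of $\widehat F$ lying over $H$ \cite[Chapter I]{Se}. The same conclusion holds for $A=\C^*$, since every class has a representative with values in roots of unity.

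Apply this first to the associativity class of $\cG(\cM)$, which lies in degree three. We obtain a finite group $\Gamma_1$ and a monoidal functor $\Gamma_1\to\cG(\cM)$ that is surjective on isomorphism classes. Then apply it to the pullback of $\xi$ to $\Gamma_1$ and to the class in (E1).
\end{proof}

\subsection{Lifts of the identity}
The next proposition detects non-trivial lifts of $e\in G$ by the dimension of a defect.

\begin{proposition}\label{prop:defect}
Let $\cE$ be a $\Lambda$-crossed extension of $\cM$. Suppose that monoidal isomorphisms $\iota_\gamma\colon T_\gamma|_\cB\to\id_\cB$, $\gamma\in\Lambda$, define an equivariant structure on every object of $\cB$. Put
\[
\cD_\gamma=\{x\in\cE_\gamma : m(x;X,\iota_\gamma)=\id\ \text{ for all }X\in\cB\}.
\]
\begin{enumerate}
\item Each $\cD_\gamma$ is non-zero, and its simple objects have a common dimension $\delta(\gamma)\in\{1,\sqrt2\}$.
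\item The map $\epsilon\colon\Lambda\to\{\pm1\}$, with $\epsilon(\gamma)=-1$ exactly when $\delta(\gamma)=\sqrt2$, is a homomorphism.
\item The lift $(T_\gamma|_\cM,\iota_\gamma)$ is isomorphic to the identity lift if and only if $\epsilon(\gamma)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor $X\mapsto(X,\iota)$ embeds $\cB$ as a fusion subcategory of the modular category $\cE^\Lambda$. Let $\cB^c$ be its centralizer. By \cite[Theorem 3.2]{Mu},
\[
\dim\cB^c=\frac{|\Lambda|^2\dim\cM}{\dim\cB}=2|\Lambda|^2 .
\]
Put $\cD=\bigoplus_\gamma\cD_\gamma$. By Section \ref{sec:crossed}, an object of $\cE^\Lambda$ lies in $\cB^c$ if and only if its underlying object lies in $\cD$. Also, $\Ind(x)\in\cB^c$ for every $x\in\cD_\gamma$. So $\cD$ consists exactly of the summands of underlying objects of $\cB^c$. It is therefore a $\Lambda$-stable fusion subcategory with $\cD^\Lambda=\cB^c$, and $\dim\cD=2|\Lambda|$.

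The component $\cD_e$ is the centralizer $\langle f\rangle$ of $\cB$ in $\cM$, of dimension $2$. All non-zero components of a graded fusion category have the same dimension, so $\dim\cD_\gamma=2$ for every $\gamma$. For a simple $x\in\cD_\gamma$, the object $x\otimes x^*$ is $\unit$ or $\unit\oplus f$. Thus $\cD_\gamma$ has either two invertible simple objects or a single simple object of dimension $\sqrt2$. This proves (1). Since $\delta(\gamma)\delta(\gamma')$ is the dimension of an object of $\cD_{\gamma\gamma'}$, it is an integer multiple of $\delta(\gamma\gamma')$. This proves (2).

For (3), let $x\in\cE_\gamma$ be invertible. For each $X\in\cM$ there is a unique isomorphism $\kappa^x_X\colon T_\gamma(X)\to X$ with $m(x;X,\kappa^x_X)=\id$, and it is natural in $X$. If $m(x;Y,k)=\id$, the hexagon axioms give
\[
m(x;X\otimes Y,j\otimes k)=m(x;X,j)\otimes\id_Y .
\]
Hence $\kappa^x\colon T_\gamma|_\cM\to\id$ is monoidal. By definition, $x\in\cD_\gamma$ if and only if $\kappa^x|_\cB=\iota_\gamma$. In particular, the lift is trivial when $\delta(\gamma)=1$.

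Conversely, let $\kappa\colon T_\gamma|_\cM\to\id$ be a monoidal isomorphism with $\kappa|_\cB=\iota_\gamma$. By (E2) there is an invertible $x\in\cE_\gamma$. Replacing $x$ by $x\otimes z$, with $z\in\cM$ invertible, multiplies $\kappa^x$ by the inverse of the double braiding with $z$. Since $\cM$ is modular, every monoidal automorphism of $\id_\cM$ arises from an invertible object in this way \cite[Theorem 6.3]{GN}. So we can choose $x$ with $\kappa^x=\kappa$. Then $x\in\cD_\gamma$, and $\delta(\gamma)=1$.
\end{proof}

The following statement was conjectured in \cite{BB} and proved by Luo and Tian \cite{LT}. We include a short proof in our conventions.

\begin{corollary}\label{cor:kernel}
The kernel of $G_\cM\to G$ has order two.
\end{corollary}

\begin{proof}
Take $\Gamma$ as in Lemma \ref{lem:cover}, and let $\Lambda=\ker(\Gamma\to G)$. The kernel in question is the image of $\Lambda$ in $G_\cM$. By Proposition \ref{prop:defect}, applied to $\bigoplus_{\gamma\in\Lambda}\cE_\gamma$, this image is isomorphic to $\Lambda/\ker\epsilon$. Its order is at most two.

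By Theorem \ref{th:fold} we can write $\cM=\cM'\boxtimes_f\cI$. Then $\cM'\boxtimes\cI=\cE^{\Z/2}$ for a $\Z/2$-crossed extension $\cE$ of $\cM$, and the subcategory $\cB\boxtimes\unit$ provides isomorphisms $\iota_\gamma$ as in Proposition \ref{prop:defect}. The non-invertible simple object of $\cI$ has dimension $\sqrt2$. It centralizes $\cB\boxtimes\unit$ and does not centralize $f\boxtimes\psi$. Hence $\delta(\gamma)=\sqrt2$ for the generator $\gamma$ of $\Z/2$, which is therefore a non-trivial lift of the identity.
\end{proof}

\begin{definition}
The \emph{Kitaev chain obstruction} $O_2(\cM)\in H^2(G,\{\pm1\})$ of the action $\rho$ is the class of the central extension
\[
1\to\{\pm1\}\to G_\cM\to G\to1 .
\]
\end{definition}

\begin{remark}
The class $O_2(\cM)$ is trivial if and only if the lifts can be chosen to compose according to $G$, up to isomorphism. This is necessary for $\rho$ to extend to an action on $\cM$. In \cite{BB,ABK} the obstruction is formulated with autoequivalences modulo natural isomorphisms that are trivial on $f$, and several cases are distinguished. Recording $\iota$ as part of a lift allows us to treat all extensions at once.
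\end{remark}

\section{Galois Conjugation of Fractionalization Classes}\label{sec:galois}

Fix $\sigma\in\Aut(\C)$, and define $e(\sigma)\in\{0,1\}$ by $\sigma(\sqrt2)=(-1)^{e(\sigma)}\sqrt2$. A simple object $X$ of $\cM$ lies in $\cB$ exactly when $\chi_X(f)=1$. So the Galois permutation $\hat\sigma$ of $\cM$ preserves $\Irr(\cB)$.

\subsection{Conjugating equivariant structures}
We first compare the Galois symmetries of $\cM$ and $\cE^\Gamma$.

\begin{lemma}\label{lem:conjugate}
Let $\cE$ be a $\Gamma$-crossed extension of $\cM$, and let $(X,u)\in\cM^\Gamma$ with $X$ simple. The Galois conjugate of $(X,u)$ in $\cE^\Gamma$ has the form $(\hat\sigma(X),u')$. For all $x\in\cE_\gamma$,
\begin{equation}\label{eq:conjugate}
\frac{\Tr m(x;\hat\sigma(X),u'_\gamma)}{d_{\hat\sigma(X)}}=\sigma\left(\frac{\Tr m(x;X,u_\gamma)}{d_X}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the Galois conjugate of $(X,u)$. For $V\in\Rep(\Gamma)$ we have $\chi_Z(V)=\sigma(d_V)=d_V$. By \cite[Proposition 2.5]{Mu}, $Z$ centralizes $\Rep(\Gamma)$, so $Z\in\cM^\Gamma$ by (E3). Write its underlying object as a sum $\bigoplus_iZ_i$ of simple objects of $\cM$.

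Evaluate the identity $\chi_Z=\sigma\circ\chi_{(X,u)}$ at $\Ind(x)$, with $x\in\cM$. By \eqref{eq:induced} we obtain
\[
\sum_i\frac{d_{Z_i}}{d_Z}\,\chi_{Z_i}=\sigma\circ\chi_X=\chi_{\hat\sigma(X)} .
\]
Distinct characters are linearly independent, and the coefficients are positive. Hence every $Z_i$ is isomorphic to $\hat\sigma(X)$. Since $\dim\cE^\Gamma/\dim\cM$ is rational, the first formula in \eqref{eq:galois}, applied in both categories, gives $d_Z=d_{\hat\sigma(X)}$. So there is only one summand.

Finally, \eqref{eq:conjugate} is the identity $\chi_Z=\sigma\circ\chi_{(X,u)}$ evaluated at $\Ind(x)$ for $x\in\cE_\gamma$.
\end{proof}

\subsection{The formula for the obstruction}

\begin{theorem}\label{th:main}
Let a finite group $G$ act on a pseudo-unitary super-modular category $\cB$, let $\cM$ be a minimal modular extension, and let $\sigma\in\Aut(\C)$. If $X\in\Irr(\cB)$ is $G$-fixed, then so is $\hat\sigma(X)$, and
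\begin{equation}\label{eq:main1}
\eta(\hat\sigma(X))=\sigma(\eta(X))\;O_2(\cM)^{e(\sigma)}\quad\text{in }H^2(G,\C^*).
\end{equation}
If $X$ is also self-dual, then
\begin{equation}\label{eq:main2}
\eta_2(\hat\sigma(X))=\eta_2(X)\;O_2(\cM)^{e(\sigma)}\quad\text{in }H^2(G,\{\pm1\}).
\end{equation}
In particular, $\eta_2(\hat\sigma(\unit))$ equals $O_2(\cM)$ if $\sigma(\sqrt2)=-\sqrt2$, and it is trivial otherwise.
\end{theorem}

\begin{proof}
Put $X'=\hat\sigma(X)$. Apply Lemma \ref{lem:cover} with $\xi=\eta(X)$, or with $\xi=\eta_2(X)$ if $X$ is self-dual. Let $\cE$ be the resulting $\Gamma$-crossed extension, and let $\Lambda=\ker(\Gamma\to G)$.

\emph{Step 1: Equivariant structures on $X$ and $X'$.}
The maps $\iota_\gamma$ identify the action $T|_\cB$ with the pullback of $\rho$. So $T$-equivariant structures $u$ on $X$ correspond to homomorphisms
\[
\varphi\colon\Gamma\to G_X,\qquad\varphi(\gamma)=(\bar\gamma,j_\gamma),
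\]
by the rule $u_\gamma=j_\gamma\circ(\iota_\gamma)_X$. Such a homomorphism exists by the choice of $\Gamma$. If $X$ is self-dual, we choose it with values in $G_X^\pm$.

Lemma \ref{lem:conjugate} gives an equivariant structure $u'$ on $X'$. Since $\Gamma\to G$ is surjective, $X'$ is $G$-fixed, and $u'$ corresponds to a homomorphism $\varphi'\colon\Gamma\to G_{X'}$. In the self-dual case $(X,u)$ is self-dual in $\cE^\Gamma$. Its Galois conjugate $(X',u')$ is then self-dual too, so $\varphi'$ takes values in $G_{X'}^\pm$.

The restrictions of $\varphi$ and $\varphi'$ to $\Lambda$ are characters $\lambda,\lambda'\colon\Lambda\to\C^*$. Explicitly,
\[
u_\gamma=\lambda(\gamma)(\iota_\gamma)_X,\qquad u'_\gamma=\lambda'(\gamma)(\iota_\gamma)_{X'}\qquad(\gamma\in\Lambda).
\]
In the self-dual case both characters take values in $\{\pm1\}$.

\emph{Step 2: Comparison of the characters.}
Apply Proposition \ref{prop:defect} to $\bigoplus_{\gamma\in\Lambda}\cE_\gamma$. For $\gamma\in\Lambda$, choose a simple $x\in\cD_\gamma$. Both $X$ and $X'$ lie in $\cB$, so
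\[
m(x;X,u_\gamma)=\lambda(\gamma)\id,\qquad m(x;X',u'_\gamma)=\lambda'(\gamma)\id .
\]
Equation \eqref{eq:conjugate} now reads $\lambda'(\gamma)\delta(\gamma)=\sigma\big(\lambda(\gamma)\delta(\gamma)\big)$. As $\delta(\gamma)$ is $1$ or $\sqrt2$, we conclude that
\begin{equation}\label{eq:characters}
\lambda'=(\sigma\circ\lambda)\,\epsilon^{e(\sigma)} .
\end{equation}

\emph{Step 3: Passage to cohomology.}
Choose a set-theoretic section $t\colon G\to\Gamma$, and put $n(g,h)=t(g)t(h)t(gh)^{-1}\in\Lambda$. Suppose that $E$ is a central extension of $G$ and that $\phi\colon\Gamma\to E$ is a homomorphism over $G$. Then $\phi\circ t$ is a section of $E$, so the class of $E$ is represented by the cocycle $\phi\circ n$.

Applied to $\varphi$ and $\varphi'$, this shows that $\lambda\circ n$ and $\lambda'\circ n$ represent the fractionalization classes of $X$ and $X'$. By Proposition \ref{prop:defect}(3), the homomorphism $\Gamma\to G_\cM$ restricts to $\epsilon$ on $\Lambda$. Hence $\epsilon\circ n$ represents $O_2(\cM)$. Composing \eqref{eq:characters} with $n$ gives \eqref{eq:main1} and \eqref{eq:main2}.
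\end{proof}

\section{Computing the Obstruction}\label{sec:computing}

We write $P_\sigma(\cM)=\hat\sigma(\unit)$ for the Galois conjugate of the unit in $\cM$. It is a self-dual simple object of $\cB$. By Proposition \ref{prop:galois}, the object $P=P_\sigma(\cM)$ satisfies
\begin{equation}\label{eq:P}
\chi_P(Y)=\sigma(d_Y)\quad(Y\in\cB),\qquad d_P^2=\frac{\dim\cB}{\sigma(\dim\cB)},\qquad\theta_P=\frac{\zeta_\cM}{\sigma^2(\zeta_\cM)} .
\end{equation}
By Lemma \ref{lem:characters}, the first condition holds for exactly two simple objects, $P$ and $f\otimes P$. Their twists are opposite. So \eqref{eq:P} determines $P$ from the $S$-matrix and twists of $\cB$ and the central charge of $\cM$.

\subsection{Dependence on the minimal extension}

\begin{theorem}\label{th:sixteen}
Let $\cM$ and $\cM'$ be minimal modular extensions of $\cB$, with central charges $c$ and $c+\nu/2$. Then
\[
O_2(\cM')=O_2(\cM)\,\omega_2^{\,\nu}.
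\]
In particular, the image of $O_2(\cM)$ in $H^2(G,\{\pm1\})/\langle\omega_2\rangle$ does not depend on $\cM$.
\end{theorem}

\begin{proof}
Let $\zeta_{48}=e^{2\pi i/48}$, and choose $\sigma$ with $\sigma(\zeta_{48})=\zeta_{48}^5$. Then $\sigma(\sqrt2)=-\sqrt2$ and $\sigma^2(\zeta_{48})=-\zeta_{48}$. We may take $\zeta_{\cM'}=\zeta_\cM\zeta_{48}^\nu$. By \eqref{eq:P}, the twists of $P_\sigma(\cM')$ and $P_\sigma(\cM)$ differ by $(-1)^\nu$. Hence $P_\sigma(\cM')\cong f^{\otimes\nu}\otimes P_\sigma(\cM)$, and the result follows from Theorem \ref{th:main} and \eqref{eq:fermion}.
\end{proof}

\subsection{A criterion in terms of the $S$-matrix}
Let $\cC$ be a pseudo-unitary braided fusion category whose M\"uger center is not Tannakian. Let $\Rep(G)$ be the maximal Tannakian subcategory of that center. The de-equivariantization $\cB=\cC_G$ is super-modular, and $\cC\simeq\cB^G$ \cite{DGNO}. The next result decides the first obstruction to a minimal modular extension of $\cC$ using only numerical data of $\cC$.

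\begin{theorem}\label{th:Smatrix}
Fix $\sigma\in\Aut(\C)$ with $\sigma(\sqrt2)=-\sqrt2$. There is a minimal modular extension $\cM$ of $\cB$ with $O_2(\cM)=1$ if and only if $\cC$ has a self-dual simple object $Q$ such that
\begin{equation}\label{eq:criterion}
\frac{s_{Y,Q}}{d_Q}=\sigma(d_Y)\quad\text{for all }Y\in\Irr(\cC),\qquad d_Q^2=\frac{\dim\cC}{\sigma(\dim\cC)} .
\end{equation}
For a given $\cM$, we have $O_2(\cM)=1$ if and only if there is such a $Q$ with $\theta_Q=\zeta_\cM/\sigma^2(\zeta_\cM)$.
\end{theorem}

\begin{proof}
The forgetful functor $\cC\to\cB$ is braided and preserves traces, and $\dim\cC=|G|\dim\cB$. Suppose that $O_2(\cM)=1$. By Theorem \ref{th:main}, the object $P=P_\sigma(\cM)$ has an equivariant structure $u$ for which $Q=(P,u)$ is self-dual. By \eqref{eq:P}, this $Q$ satisfies \eqref{eq:criterion} and has the stated twist.

Conversely, let $Q$ be a self-dual simple object satisfying \eqref{eq:criterion}, with underlying object $\bigoplus_iQ_i$ and each $Q_i$ simple. Evaluate the first condition at $Y=\bigoplus_g\rho_g(X)$, for $X\in\cB$. Since the underlying object of $Q$ is $G$-fixed, we get
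\[
\sum_i\frac{d_{Q_i}}{d_Q}\,\chi_{Q_i}(X)=\sigma(d_X).
\]
Linear independence of characters and Lemma \ref{lem:characters} show that each $Q_i$ is $P$ or $f\otimes P$. The second condition says that $d_Q=d_P$, so the underlying object of $Q$ is $P$ or $f\otimes P$. By the proof of Theorem \ref{th:sixteen}, this object is $P_\sigma(\cM')$ for some extension $\cM'$. If $\theta_Q=\zeta_\cM/\sigma^2(\zeta_\cM)$, we can take $\cM'=\cM$. Since $Q$ is self-dual, $\eta_2(P_\sigma(\cM'))=1$, and Theorem \ref{th:main} gives $O_2(\cM')=1$.
\end{proof}

\subsection{Vanishing criteria}
The following results hold for every action of every finite group on $\cB$. Let $K_\cB$ be the field generated by the dimensions of the objects of $\cB$.

\begin{corollary}\label{cor:field}
If $\sqrt2\notin K_\cB$, then $O_2(\cM)=1$ for eight of the minimal modular extensions of $\cB$, and $O_2(\cM)=\omega_2$ for the other eight.
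\end{corollary}

\begin{proof}
Choose $\sigma$ that fixes $K_\cB$ and sends $\sqrt2$ to $-\sqrt2$. By \eqref{eq:P} and Lemma \ref{lem:characters}, $P_\sigma(\cM)$ is $\unit$ or $f$. Now apply Theorems \ref{th:main} and \ref{th:sixteen}.
\end{proof}

\begin{corollary}\label{cor:parity}
Let $\sigma(\sqrt2)=-\sqrt2$ and $P=P_\sigma(\cM)$. If $\dim\Hom(P^{\otimes n},\unit)$ is odd for some odd $n$, then $O_2(\cM)=1$.
\end{corollary}

\begin{proof}
The group $G_P^\pm$ acts on $W=\Hom(P^{\otimes n},\unit)$ by $(g,j)\cdot w=\rho_g(w)\circ(j^{-1})^{\otimes n}$, and its central element $-1$ acts by $-\id$. The self-duality $b$ identifies $W$ equivariantly with $\Hom(\unit,P^{\otimes n})=W^*$. So the determinant of $W$ takes values in $\{\pm1\}$, and it is $-1$ on the central element. Its kernel is a splitting of $G_P^\pm$.
\end{proof}

The case of Theorem \ref{th:main} in which $\sigma$ fixes $\sqrt2$ restricts the fermionic symmetry group itself.

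\begin{corollary}\label{cor:omega}
Suppose that $K_\cB\subset\Q(\sqrt2)$ and that the central charge of $\cM$ lies in $\frac14+\frac12\Z$. Then $\omega_2=1$.
\end{corollary}

\begin{proof}
The number $\zeta_\cM$ is an odd power of $\zeta_{96}=e^{2\pi i/96}$. Choose $\sigma$ with $\sigma(\zeta_{96})=\zeta_{96}^7$. Then $\sigma$ fixes $\sqrt2$, and $\sigma^2(\zeta_\cM)=-\zeta_\cM$. By \eqref{eq:P} we have $P_\sigma(\cM)=f$, so Theorem \ref{th:main} gives $\eta_2(f)=1$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\cB=\sVec$ and $\sigma(\sqrt2)=-\sqrt2$. In the eight pointed extensions we have $P_\sigma=\unit$, and in the eight Ising extensions we have $P_\sigma=f$. Theorem \ref{th:main} recovers the known fact that $O_2$ is trivial in the first case and equals $\omega_2$ in the second.
\end{example}

\begin{example}
Let $\cM=\cC(\mathfrak g,k)$ be the modular category of a simple Lie algebra at a positive integer level. Suppose that it contains a fermion $f$, and let $\cB$ be the centralizer of $f$. Put $\ell=m(k+h^\vee)$, where $m$ is the lacing number and $h^\vee$ is the dual Coxeter number. By the quantum Weyl dimension formula, all dimensions in $\cM$ lie in $\Q(e^{\pi i/\ell})$ \cite{BK}. If $4\nmid\ell$, this field does not contain $\sqrt2$. Choosing $\sigma$ to fix it and to negate $\sqrt2$ gives $P_\sigma(\cM)=\unit$. Hence $O_2(\cM)=1$ for every action on $\cB$. This applies, for instance, to $\mathfrak{so}_{2n}$ at every odd level.
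\end{example}

\begin{example}
The category $SU(2)_6$ has simple objects $X_0,\dots,X_6$ and central charge $9/4$. Its even part is super-modular, with
\[
f=X_6,\qquad d_{X_2}=d_{X_4}=1+\sqrt2,\qquad\theta_{X_2}=i,\qquad\theta_{X_4}=-i .
\]
Let $\cB_n$ be the tensor product over $\sVec$ of $n$ copies of this even part. Its dimensions lie in $\Q(\sqrt2)$, and its minimal modular extensions have central charges in $\frac{9n}{4}+\frac12\Z$. For odd $n$, Corollary \ref{cor:omega} shows that every action on $\cB_n$ has $\omega_2=1$.

The category $\cB_2$ has eight simple objects, and only $\unit$ and $f$ are invertible. Since $\dim\cB_2=2(4+2\sqrt2)^2$, equation \eqref{eq:P} gives $d_P=(1+\sqrt2)^2$ when $\sigma(\sqrt2)=-\sqrt2$. The two simple objects of this dimension are $X_2\boxtimes X_2$, of twist $-1$, and $X_2\boxtimes X_4$, of twist $1$. Taking $\sigma$ as in the proof of Theorem \ref{th:sixteen} gives $\theta_P=(-1)^{2c}$. Therefore, for every action on $\cB_2$,
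\[
O_2(\cM)=\begin{cases}\eta_2(X_2\boxtimes X_4)&\text{if }c\in\Z,\\ \eta_2(X_2\boxtimes X_2)&\text{if }c\in\frac12+\Z.\end{cases}
\]
Here the object that computes the obstruction is not invertible.
\end{example}

\end{document}
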